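\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\remark}{\medskip\noindent{\bf Remark:\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Stability of Convexity on Wiener Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}
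\noindent
{\bf Abstract}--
{\footnotesize We prove that a Wiener functional whose second derivative is bounded from below by $-A$ differs from a Borel convex function by a random variable whose $L^1$-norm is at most a universal multiple of $E[\tr A]$. In $L^p$, $1<p<\infty$, the Hilbert-Schmidt norm of $A$ suffices. The functional need not be integrable or finite, and the case $A=0$ is the convex modification theorem of Feyel and \"Ust\"unel.}

\section{Introduction}

Convexity is a pointwise property, whereas a random variable is known only up to a null set. On an abstract Wiener space $(W,H,\mu)$, Feyel and \"Ust\"unel \cite{FU} showed that the two notions fit together. A functional is $H$-convex when it satisfies the convexity inequality almost surely in each direction of the Cameron-Martin space $H$. Their central result (\cite{FU}, Theorems 4.3 and 4.4) is that such a functional has a Borel convex modification.

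In this paper we show that this theorem is stable. Suppose that $F$ is $H$-convex only up to a defect $A$, in a weak sense which reads $\nabla^2F\geq -A$ for smooth $F$. Here $A(w)$ is a non-negative operator on $H$. Then $F=G+R$ almost surely, where $G$ is Borel and convex on $W$ and
\begin{equation}\label{intro1}
E[|R|]\leq C_1\,E[\tr A]\,,
\end{equation}
with a universal constant $C_1$. For each $1<p<\infty$ there is also such a decomposition with
\begin{equation}\label{intro2}
E[|R|^p]^{1/p}\leq C_p\,E\left[(\tr A^2)^{p/2}\right]^{1/p}\,.
\end{equation}
The same holds under the $a$-log-concave densities of \cite{FU}, $a<1$ (Theorem \ref{main}). There is no such estimate for $p=\infty$, and the Hilbert-Schmidt norm in (\ref{intro2}) cannot be replaced by a smaller Schatten norm. We do not know whether it can replace the trace in (\ref{intro1}).

As far as we know, (\ref{intro1}) is new even in a fixed dimension $n\geq2$. The convex envelope is of no use here: for $n\geq3$, $\log|x|$ has a locally integrable Hessian and no finite convex minorant. When the whole of $\nabla^2F$ is controlled, the distance to the affine functions is estimated by iterating Pisier's inequality \cite{Pi}. One-sided inequalities of the first order, for the distance to the monotone functions, are known as directed Poincar\'e inequalities (cf.\ \cite{KMS,FP}). The negative part of the Hessian was proposed as a measure of non-convexity in \cite{DMZ}. Stability of convexity in the uniform norm is the theorem of Hyers and Ulam \cite{HU}, which fails in infinite dimensions \cite{CP}.

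By duality, the problem concerns two measures in convex order. We obtain both as Brenier images of a third measure, whose potential is nearly the difference of the two Brenier potentials. This is a relative version of the moment measures of \cite{CK}. Its use is suggested by the Stein kernels of \cite{Fa} and by Donaldson's treatment of Abreu's equation \cite{Do}. The cases $p=1$, $1<p<2$ and $p\geq2$ then require different estimates, which are given in Sections 4, 5 and 6. We return to the Wiener space in Section 7.

\section{Preliminaries}

We write $\nabla$, $\delta$ and $P_t$ for the derivative, the divergence and the Ornstein-Uhlenbeck semigroup on $(W,H,\mu)$ (cf.\ \cite{FU}). We fix an orthonormal basis $(e_i)\subset W^*$ of $H$ and put $w_n=\sum_{i\leq n}\delta e_i(w)e_i$, $w_n^\perp=w-w_n$. Following \cite{FU}, $\Theta\geq0$ is called $a$-log-concave if, for every $n$ and almost every $w_n^\perp$, the map $w_n\mapsto e^{-a|w_n|^2/2}\Theta(w_n+w_n^\perp)$ has a log-concave modification. A function with values in $[-\infty,\infty]$ is convex if its epigraph is convex.

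For a symmetric operator $M$, we denote by $|M|$ its Hilbert-Schmidt norm and by $M_\pm$ its positive and negative parts. For $A\geq0$ we put
$$
[A]_1=\tr A\,,\qquad [A]_p=|A|\quad(1<p<\infty)\,.
$$
If $M\geq-A$, then $[M_-]_p\leq[A]_p$. The conjugate exponent of $\theta$ is $\theta'$, and $q=p'$. The letter $C$ denotes constants depending at most on $p$.

We shall use the following three results.
\begin{enumerate}
\item (Brenier \cite{Br}, with Caffarelli's regularity theory in the form of \cite{CF}, Theorem 1.) Let $\sigma$ be a probability on $\R^n$ with finite second moment and a strictly positive density of class $C^{k,\alpha}_{\rm loc}$, where $k\geq0$ and $0<\alpha<1$. Let $\nu$ be a probability on a bounded, open, convex set $\Omega$, with a smooth density bounded away from $0$ and $\infty$. Then there is a convex $\psi$, unique up to a constant, such that $\nabla\psi$ maps $\sigma$ to $\nu$. Moreover $\nabla\psi$ is a $C^{k+1,\alpha}_{\rm loc}$-diffeomorphism of $\R^n$ onto $\Omega$.
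\item (Strassen \cite{St}.) Let $\nu_0,\nu_1$ be finite measures of compact support with $\int G\,d\nu_0\leq\int G\,d\nu_1$ for all convex $G$. Then $\nu_1=\nu_0P$ for a Markov kernel $P$ such that $P(x,\cdot)$ has barycentre $x$.
\item (Koml\'os \cite{Kom}.) A bounded sequence in $L^1$ of a finite measure has a subsequence $(R_j)$ whose Ces\`aro means converge almost everywhere. Hence so do the means $k^{-1}\sum_{k<j\leq2k}R_j$, which we call its forward means.
\end{enumerate}

\section{Convex order and transport maps}

In Sections 3 to 6, $\Omega\subset\R^n$ is bounded, open and convex, with $0\in\Omega$. The functions $V$ and $F$ are smooth near $\overline\Omega$, $\nabla^2V\geq I$, and $dm=1_\Omega e^{-V}dx$ is a probability. We put $A=(\nabla^2F)_-$. The aim of these sections is the following result:

\begin{thm}\label{smooth}
For $1\leq p<\infty$ there is a constant $C_p$, depending only on $p$, such that
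$$
\inf_G\|F-G\|_{L^p(m)}\leq C_p\,\|[A]_p\|_{L^p(m)}\,,
$$
where $G$ runs over the convex functions $\R^n\to\R$. For $p\geq2$ one can take $C_p=4p^2$.
\end{thm}

Let $\calK$ be the cone of those $g\in L^1(m)$ for which $\int Gg\,dm\geq0$ for every such $G$, and let $\calK_0=\calK\cap C_c^\infty(\Omega)$. The elements of $\calK$ have mean zero. By the Hahn-Banach theorem, the infimum above equals
\begin{equation}\label{dual}
\sup\left\{-\int Fg\,dm:\ g\in\calK,\ \|g\|_{L^q(m)}\leq1\right\}\,.
\end{equation}
Here $\calK$ may be replaced by $\calK_0$. Indeed, take the image of $g\,dm$ under $x\mapsto(1-\eps)x$ and convolve it with a narrow, smooth probability kernel. This gives elements of $\calK_0$ which converge to $g$ in each $L^r(m)$, $r<\infty$, containing $g$. They keep the upper and lower bounds of $g$, up to a factor tending to one.

We fix a smooth $\chi:\R^n\to[0,1]$, equal to $1$ for $|y|\leq1$ and to $0$ for $|y|\geq2$. All three cases rest on the next construction.

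\begin{lemma}\label{base}
Let $g\in\calK_0$ with $\rho=1+g>0$, and let $0<\eta<1$, $1\leq r<\infty$. There is a probability $d\sigma=e^{-Q}dy$, with $Q$ smooth and of the form $\eps|y|^2/2+c$ outside a compact set, which has the following property. If $\nabla\psi$ and $\nabla(\psi+u)$ are the Brenier maps from $\sigma$ to $m$ and to $\rho m$, then
\begin{equation}\label{Q}
\|\nabla Q-\nabla u\|_{L^r(\sigma)}\leq\eta\,,\qquad 0\leq\nabla^2Q-\zeta\nabla^2u\leq I
\end{equation}
for some function $\zeta:\R^n\to[0,1]$.
\end{lemma}
\proof
Fix $\eps>0$ and let $\zeta(y)=\chi(\eps^2y)$. Let $\mathcal U$ be the set of functions which vanish at $0$ and have Lipschitz constant at most ${\rm diam}\,\Omega$. It is convex, and compact for locally uniform convergence. Given $u\in\mathcal U$, put $Q=\zeta u+\eps|y|^2/2+c$, where $c$ normalizes $\sigma$. Let $\psi,\tilde\psi$ be the two Brenier potentials vanishing at $0$. Then $\tilde\psi-\psi\in\mathcal U$.

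This map of $\mathcal U$ into itself is continuous. Indeed, $\sigma$ depends continuously on $u$ in total variation, and the potentials are uniformly Lipschitz. The gradients of a convergent sequence of convex functions converge almost everywhere, so the uniqueness of the Brenier potential identifies every limit point. The Schauder-Tychonoff theorem gives a fixed point $u=\tilde\psi-\psi$. Iterating the regularity theorem, we see that $u,\psi$ and $Q$ are smooth.

Now let $\eps\to0$. Since $\nabla^2(\zeta u)-\zeta\nabla^2u=O(\eps^2)$ uniformly, the second part of (\ref{Q}) holds for small $\eps$. Also $|\nabla(\zeta u)|\leq c_0$, with $c_0$ independent of $\eps$. Integrating ${\rm div}(|y|^kye^{-Q})$ we get
$$
\eps\int|y|^{k+2}d\sigma\leq c_0\int|y|^{k+1}d\sigma+(n+k)\int|y|^kd\sigma\,,
$$
so every moment of $\eps y$ stays bounded. The field $z=\nabla Q-\nabla u-\eps y$ is uniformly bounded and vanishes for $|\eps y|\leq1/\eps$. Hence $\int(|z|^r+|y||z|)d\sigma\to0$.

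The Legendre transform $\tilde\psi^*$ is an increasing limit of finite convex functions, and $g\in\calK$. Therefore, as in \cite{WZ},
$$
\int y\cdot\nabla\psi\,d\sigma\leq\int\tilde\psi\,d\sigma+\int\tilde\psi^*dm
\leq\int\tilde\psi\,d\sigma+\int\tilde\psi^*\rho\,dm=\int y\cdot\nabla\tilde\psi\,d\sigma\,,
$$
that is, $\int y\cdot\nabla u\,d\sigma\geq0$. As $\int y\cdot\nabla Q\,d\sigma=n$, it follows that $\eps\int|y|^2d\sigma\leq n+o(1)$. Thus $\|\eps y\|_{L^2(\sigma)}\to0$, and $\|\eps y\|_{L^r(\sigma)}\to0$ by interpolation.
\qed

In the situation of the lemma we shall write
$$
T=\nabla\psi,\quad v=\nabla u,\quad\psi_s=\psi+su,\quad\ell=\log\rho(T+v)\,.
$$
For $0\leq s\leq1$, $\psi_s$ differs from the support function of $\Omega$ by $o(|y|)$, because $\nabla\psi_0$ and $\nabla\psi_1$ have range $\Omega$. In particular $\psi_s$ grows linearly and $u=o(|y|)$.

Let $\Psi$ be a convex function whose gradient is locally Lipschitz with values in $\Omega$. Put
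$$
\La[\Psi]=V(\nabla\Psi)-\log\det\nabla^2\Psi-Q\,.
$$
The Monge-Amp\`ere equations read $\La[\psi_0]=0$ and $\La[\psi_1]=\ell$. Almost every point has at most one preimage under $\nabla\Psi$, so the area formula gives
\begin{equation}\label{area}
\int f(\nabla\Psi)\,e^{-\La[\Psi]}d\sigma\leq\int f\,dm\qquad(f\geq0)\,.
\end{equation}
For a convex combination $\Psi=\sum\lambda_i\Psi_i$, the concavity of $\log\det$ and $\nabla^2V\geq I$ give
\begin{equation}\label{conv}
\La[\Psi]\leq\sum\lambda_i\La[\Psi_i]-\frac12\sum\lambda_i|\nabla\Psi_i-\nabla\Psi|^2\,.
\end{equation}
This is the pointwise form of convexity along generalized geodesics (cf.\ \cite{AGS}).

\section{The inequality in $L^1$}

Let $g\in\calK_0$ with $|g|\leq1/2$, and apply Lemma \ref{base} with $r=1$. An $L^1$ estimate calls for pointwise bounds on the Hessians of the potentials, and we have none that is independent of $g$. We therefore replace the potentials by their semiconcave envelopes.

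Below, $\xi$ is a centred random vector taking finitely many values, $\tau=E|\xi|^2$ and $J_\xi f(y)=Ef(y+\xi)-f(y)$. For $K>0$ define
$$
\psi_s^K(y)=\sup_\xi\left\{E\psi_s(y+\xi)-K\tau/2\right\}\,.
$$
This function is convex, and $\psi_s^K-\psi_s$ is non-negative and bounded. Moreover $K|y|^2/2-\psi_s^K$ is the convex envelope of the superlinear function $f=K|y|^2/2-\psi_s$. Hence $\nabla\psi_s^K$ is Lipschitz, with $0\leq\nabla^2\psi^K_s\leq KI$. Since $\psi_s^K-\psi_s-K|y|^2/2$ is concave and $\psi_s^K-\psi_s\geq0$, we also have
\begin{equation}\label{grad}
|\nabla\psi_s^K-\nabla\psi_s|^2\leq2K(\psi_s^K-\psi_s)\,.
\end{equation}

At a given $y$ the supremum is attained by some $\xi$, and the smooth function $\hat\psi=E\psi_s(\cdot+\xi)-K\tau/2$ touches $\psi_s^K$ from below at $y$. In particular $\nabla\psi^K_s(y)\in\Omega$. One affine function supports $f$ at all the points $y+\xi$, so $\nabla\psi_s(y+\xi)=\nabla\hat\psi(y)+K\xi$. For this optimal $\xi$, the convexity of $\psi_s$ and (\ref{conv}) give
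\begin{gather}
J_\xi\psi_s(y)\leq K\tau\,,\qquad(\psi_s^K-\psi_s)(y)\leq K\tau/2\,,\label{opt1}\\
\La[\hat\psi](y)\leq E\La[\psi_s](y+\xi)+J_\xi Q(y)-K^2\tau/2\,.\label{opt2}
\end{gather}
The next lemma combines Caffarelli's maximum principle \cite{Ca} with the envelope method of \cite{ALL}.

\begin{lemma}\label{env}
There is a universal $K_0$ such that, for $K\geq K_0$ and $0\leq s\leq1/2$,
$$
\psi_s^K-\psi_s\leq\frac{200}{K^3}+\frac{4s}K\,,\qquad
\La[\psi_s^K]\leq C-\frac s8|v|^2\quad\mbox{a.e.}
$$
\end{lemma}
\proof
Let first $s\in\{0,1\}$ and $K\geq5$. For small $\alpha>0$, the function $(1-\alpha)\psi_s^K-\psi_s$ attains its maximum at some $y_\alpha$. As $\alpha\to0$, $(\psi_s^K-\psi_s)(y_\alpha)$ tends to the supremum of $\psi_s^K-\psi_s$. Take $\xi$ optimal at $y_\alpha$. Then $(1-\alpha)\hat\psi-\psi_s$ is also maximal at $y_\alpha$. Comparing gradients and Hessians, we get $\La[\psi_s]\leq\La[\hat\psi]+o(1)$ at this point. By (\ref{opt2}),
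\begin{equation}\label{maxp}
K^2\tau/2\leq{\rm osc}\,\La[\psi_s]+J_\xi Q(y_\alpha)+o(1)\,.
\end{equation}
From (\ref{Q}) we have $\nabla^2Q\leq\nabla^2\psi_1+I$, so $J_\xi Q\leq J_\xi\psi_1+\tau/2$ for every $\xi$.

For $s=1$ the oscillation is at most $\log3$. Then (\ref{maxp}) and (\ref{opt1}) give $\tau\leq8/K^2$ for small $\alpha$, and hence $\psi_1^K-\psi_1\leq4/K$. This means that $J_\xi\psi_1\leq K\tau/2+4/K$ everywhere, for all $\xi$ and all $K\geq5$. Choosing $K=5+\tau^{-1/2}$, we obtain
\begin{equation}\label{JQ}
J_\xi Q\leq3\tau+5\sqrt\tau\qquad\mbox{for every }\xi\,.
\end{equation}
For $s=0$ the oscillation vanishes. Then (\ref{maxp}) and (\ref{JQ}) give $\sqrt\tau\leq20/K^2+o(1)$, and hence $\psi_0^K-\psi_0\leq200/K^3$. The first claim follows from $\psi_s^K\leq(1-s)\psi_0^K+s\psi_1^K$.

By (\ref{grad}) with $K=5$, both $\nabla\psi_0$ and $\nabla\psi_1$ are within distance $4$ of a $5$-Lipschitz map. Therefore $|v(y+\xi)-v(y)|\leq16+10|\xi|$. For $s\leq1/2$, (\ref{conv}) gives $\La[\psi_s]\leq1-s|v|^2/4$. At a point $y$ where $\psi_s^K$ is twice differentiable, (\ref{opt2}) and (\ref{JQ}) now yield
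$$
\La[\psi_s^K](y)\leq\La[\hat\psi](y)\leq C-s|v(y)|^2/8+C\tau-K^2\tau/2\,.
$$
This proves the second claim for large $K$.
\qed

We now join $T+v$ to $T$ by a chain of regularized maps. The errors due to the regularization are gradients of small functions, and suitable weights absorb them exactly.

\begin{prop}\label{p1}
If $g\in\calK_0$ and $|g|\leq1/2$, then $-\int Fg\,dm\leq C\int\tr A\,dm$.
\end{prop}
\proof
Let $s_k=2^{-k}$ and $K_k=\max(K_0,20)\,s_k^{-1/2}$ for $k\geq1$, and let $s_0=1$. Put $\Psi_0=\psi_1$ and $\Psi_k=\psi_{s_k}^{K_k}$ for $k\geq1$. Write $\phi_k=\Psi_k-\psi_{s_k}$ and
$$
X_k=\nabla\Psi_k=T+s_kv+\nabla\phi_k\,.
$$
By Lemma \ref{env} and (\ref{grad}), $0\leq\phi_k\leq s_k^{3/2}/4$ and $|\nabla\phi_k|^2\leq Cs_k$. Define
$$
\omega_k=\exp\Bigl\{\frac14\sum_{j=1}^k\sqrt{s_j}-\frac{\phi_k}{s_k}\Bigr\}\,,\qquad
\pi_k=s_{k-1}\omega_{k-1}-s_k\omega_k\,.
$$
Then $1=\omega_0\leq\omega_1\leq\dots\leq2$, and consequently $0\leq\pi_k\leq2s_k$. Since $\omega_k(X_k-T)=s_k\omega_kv-\nabla(s_k\omega_k)$, we have
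\begin{equation}\label{balance}
\omega_{k-1}(X_{k-1}-X_k)+(\omega_k-\omega_{k-1})(T-X_k)=\pi_kv-\nabla\pi_k\,.
\end{equation}
Let $\calI_k=\int\omega_k\,(F(X_k)-F(T))\,d\sigma$. Then $\calI_0=\int Fg\,dm$, and $\calI_k\to0$ because $X_k\to T$ uniformly. Moreover
\begin{align*}
\calI_{k-1}-\calI_k={}&\int\omega_{k-1}\bigl(F(X_{k-1})-F(X_k)\bigr)d\sigma\\
&+\int(\omega_k-\omega_{k-1})\bigl(F(T)-F(X_k)\bigr)d\sigma\,,
\end{align*}
and both weights lie in $[0,2]$. We expand $F$ at $X_k$.

By (\ref{balance}), the first order terms add up to $\int\nabla F(X_k)\cdot(\pi_kv-\nabla\pi_k)d\sigma$. Replacing $v$ by $\nabla Q$ changes this by at most $2s_k\eta\sup_\Omega|\nabla F|$. After this replacement, an integration by parts turns it into
\begin{align*}
\int\pi_k\tr\bigl(\nabla^2F(X_k)\nabla^2\Psi_k\bigr)d\sigma&\geq-2s_kK_k\int\tr A(X_k)\,d\sigma\\
&\geq-C\sqrt{s_k}\int\tr A\,dm\,,
\end{align*}
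where we used (\ref{area}) and $\La[\Psi_k]\leq C$.

For the remainders, let $\Psi'$ be $\Psi_{k-1}$ or $\psi$, and put $\Psi^t=(1-t)\Psi_k+t\Psi'$. The corresponding Taylor remainder is at least
$$
-\int_0^1(1-t)\,|\nabla\Psi'-X_k|^2\,\tr A(\nabla\Psi^t)\,dt\,.
$$
We have $|\nabla\Psi'-X_k|^2\leq Cs_k(1+s_k|v|^2)$. By (\ref{conv}) and Lemma \ref{env}, $\La[\Psi^t]\leq C-(1-t)s_k|v|^2/8$. Hence
$$
(1-t)\,|\nabla\Psi'-X_k|^2\leq Cs_k\,e^{-\La[\Psi^t]}\,,
$$
and by (\ref{area}) the remainders contribute at least $-Cs_k\int\tr A\,dm$. It remains to sum over $k\geq1$ and to let $\eta\to0$.
\qed

\section{The inequality in $L^p$ for $1<p<2$}

In the situation of Lemma \ref{base}, put $a=\nabla^2\psi$ and $B=a^{-1/2}(\nabla^2u)a^{-1/2}$, so that $I+B>0$. The linearized Monge-Amp\`ere operator is
$$
\calL f=\tr(a^{-1}\nabla^2f)-\nabla V(T)\cdot\nabla f=e^{Q}\,{\rm div}\bigl(e^{-V(T)}(\cof a)\nabla f\bigr)\,.
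$$
It is symmetric with respect to $\sigma$. At any point where $\nabla^2(\psi+f)\geq0$ and $\nabla(\psi+f)\in\Omega$, we have
\begin{equation}\label{tangent}
\La[\psi+f]\geq-\calL f+|\nabla f|^2/2\,.
\end{equation}
Differentiating $\La[\psi]=0$ once and twice gives
\begin{equation}\label{diff}
\calL T=-\nabla Q\,,\qquad\calL a=a\nabla^2V(T)a-\nabla^2Q+\Sigma\,,
\end{equation}
where $\Sigma_{kl}=\tr(a^{-1}\partial_ka\,a^{-1}\partial_la)$ is a non-negative matrix. Let $\calS$ be the class of $C^2$ functions which are $o(|y|)$ at infinity.

\begin{lemma}\label{linear}
\begin{enumerate}
\item If $f\in\calS$ and $(\calL f)_-\in L^1(\sigma)$, then $\calL f$ is integrable and has mean zero.
\item The matrix $a$ is bounded.
\item If $f\in\calS$ and $\calL f$ has at most linear growth, then $\|\nabla f\|_{L^2(\sigma)}\leq\|\calL f\|_{L^2(\sigma)}$. In particular $\|a\|_{L^2(\sigma)}\leq\|\nabla Q\|_{L^2(\sigma)}$.
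\end{enumerate}
\end{lemma}
The second statement is a form of Caffarelli's theorem \cite{Ca}, and the last inequality is due to Kolesnikov \cite{Ko}.

\medskip
\proof
(1) The injective map $y\mapsto y+jT(y)$ sends $\{|y|\leq2j\}$ into a ball of radius $O(j)$, and its Jacobian is at least $j^{n-1}\tr\cof a$. Hence $\int_{|y|\leq2j}\tr a^{-1}d\sigma=O(j)$. For $\chi_j=\chi(\cdot/j)$ this gives $\|\calL\chi_j\|_{L^1(\sigma)}=O(1/j)$. Thus $\int\chi_j\calL f\,d\sigma=\int f\calL\chi_j\,d\sigma\to0$, and we conclude by Fatou's lemma and dominated convergence.

(2) Choose $c>0$ with $\nabla^2Q\leq c^2I$. For a vector $z\neq0$ put
$$
f=\tfrac12\bigl(\psi(\cdot+z)+\psi(\cdot-z)\bigr)-\psi\,,\qquad d=\tfrac12\bigl(T(\cdot+z)-T(\cdot-z)\bigr)\,.
$$
Then $0\leq f\leq d\cdot z$. By (\ref{tangent}) and (\ref{conv}), $2\calL f\geq|d|^2-c^2|z|^2$. So $\calL(f-c|z|^2)_+^3$ is non-negative, and strictly positive where $f>c|z|^2$. By (1) that set is empty, and hence $a\leq2cI$.

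(3) For $t>0$ and $x\in\Omega$, the function $\psi+tf-x\cdot y$ attains its minimum. Hence $\nabla(\psi+tf)$ maps onto $\Omega$ the set where (\ref{tangent}) applies to $tf$. The area formula gives $\int\exp\{t\calL f-t^2|\nabla f|^2/2\}d\sigma\geq1$. By (1), this can be written as
$$
\int e^{t\calL f}\bigl(1-e^{-t^2|\nabla f|^2/2}\bigr)d\sigma\leq\int\bigl(e^{t\calL f}-1-t\calL f\bigr)d\sigma\,.
$$
Divide by $t^2$ and let $t\to0$, using Fatou's lemma on the left. For the last assertion, take for $f$ the components of $T$.
\qed

Higher moments of the directional derivatives $(ae,e)$ are estimated in \cite{Ko}. We need them for the Hilbert-Schmidt norm, with no dependence on $n$.

\begin{lemma}\label{moments}
For $r\geq4$, we have $\|a\|_{L^r(\sigma)}\leq3r\left(\|\nabla Q\|_{L^r(\sigma)}+\|B_-\|_{L^r(\sigma)}\right)$.
\end{lemma}
\proof
For $t,x>0$ let $\varphi_t(x)=t^{-2}\log(1+t^2x^2)$. Then $x\varphi_t'(x)$ increases with $x$, and
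\begin{equation}\label{varphi}
\varphi_t(x)\leq x^2\,,\qquad x^2\varphi_t'(x)\geq-\partial_t\varphi_t(x)\,,\qquad\int_0^\infty\varphi_t'(x)dt=\pi\,.
\end{equation}
The second inequality follows from $\log(1+z^2)\leq z^2/\sqrt{1+z^2}\leq z^2(1+z)/(1+z^2)$.

Put $U_t=\tr\varphi_t(a)$ and $N=|a|$. At a given point choose coordinates in which $a={\rm diag}(a_i)$. By the formula for the second derivative of a trace function,
$$
\calL U_t=\tr(\varphi_t'(a)\calL a)+\sum_{i,j,k}\frac{\psi_{ijk}^2}{a_k}\,\frac{\varphi_t'(a_i)-\varphi_t'(a_j)}{a_i-a_j}\,,
$$
where the quotients are derivatives when $a_i=a_j$. Adding $\tr(\varphi_t'(a)\Sigma)=\sum\varphi_t'(a_i)\psi_{ijk}^2/(a_ja_k)$ to the last sum and symmetrizing in $i,j$, we get
$$
\sum_{i,j,k}\frac{\psi_{ijk}^2}{a_k}\,\frac{a_i+a_j}{2a_ia_j}\,\frac{a_i\varphi_t'(a_i)-a_j\varphi_t'(a_j)}{a_i-a_j}\geq0\,.
$$
Hence (\ref{diff}) and (\ref{varphi}) give $\calL U_t\geq-\partial_tU_t-\tr(\varphi_t'(a)\nabla^2Q)$. Since $N$ is a convex function of $a$, we also have $\calL N\geq-\tr(a\nabla^2Q)/N$. Finally $a^{-1}\geq N^{-1}I$.

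Consider the bounded, smooth function
$$
\Phi=\int_0^\infty U_t^{r/2}dt+N^{r-1}\,.
$$
As $U_t$ goes from $N^2$ to $0$, the preceding inequalities yield
$$
\calL\Phi\geq N^r+(r-2)^2N^{r-4}|\nabla N|^2-\tr(P\nabla^2Q)\,,
$$
where $P=\frac r2\int_0^\infty U_t^{r/2-1}\varphi_t'(a)dt+(r-1)N^{r-3}a$. By (\ref{varphi}), $0\leq P\leq3rN^{r-2}I$. In particular $\tr(P\nabla^2Q)$ is bounded, so Lemma \ref{linear} applies to $\Phi$, and $N^{r-4}|\nabla N|^2$ is integrable.

By (\ref{Q}) the matrix $\nabla^2Q+a^{1/2}B_-a^{1/2}$ is non-negative. Therefore
$$
\tr(P\nabla^2Q)\leq3rN^{r-2}(\Delta Q+N|B_-|)\,.
$$
An integration by parts gives
\begin{align*}
3r\int N^{r-2}\Delta Q\,d\sigma&=3r\int\bigl(N^{r-2}|\nabla Q|^2-(r-2)N^{r-3}\nabla N\cdot\nabla Q\bigr)d\sigma\\
&\leq\int\bigl(3r^2N^{r-2}|\nabla Q|^2+(r-2)^2N^{r-4}|\nabla N|^2\bigr)d\sigma\,.
\end{align*}
Since $\int\calL\Phi\,d\sigma=0$, we arrive at
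$$
\int N^rd\sigma\leq3r^2\int N^{r-2}|\nabla Q|^2d\sigma+3r\int N^{r-1}|B_-|\,d\sigma\,,
$$
and H\"older's inequality completes the proof.
\qed

In the rest of this section $1<p<2$, so $q>2$. We first treat those $g$ which are bounded from below. The logarithmic gain will allow us to sum over the levels of $g_-$.

\begin{lemma}\label{level}
Let $Y(x)=x^p(1+|\log x|)^{-p}$. If $g\in\calK$ is bounded and $g\geq-1/2$, then
$$
-\int Fg\,dm\leq C\int\bigl(Y(|A|)+g^2+|g|^q\bigr)dm\,.
$$
\end{lemma}
\proof
By approximation it suffices to treat $g\in\calK_0$ with $g>-1$. Apply Lemma \ref{base} with $r=2q$. Put $Z=|v|^2+|B_-|^2$ and $\calI=\int(g^2+|g|^q)dm$. Expand $F(T+v)$ at $T$, replace $v$ by $\nabla Q$ in the linear term and integrate by parts. This gives
\begin{align}
-\int Fg\,dm\leq{}&\int|A(T)||a|\,d\sigma+\int_0^1\!\!\int(1-s)|A(T+sv)|\,Z\,d\sigma ds\nonumber\\
&+\eta\sup_\Omega|\nabla F|\,.\label{taylor}
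\end{align}

The function $s\mapsto\La[\psi_s]=V(T+sv)-V(T)-\log\det(I+sB)$ has second derivative at least $Z$. Hence $\La[\psi_s]\leq s\ell-s(1-s)Z/2$, and (\ref{area}) with $s=1/2$ gives $\int e^{-\ell/2+Z/8}d\sigma\leq1$. On the other hand,
$$
\int e^{-\ell/2}d\sigma=\int\sqrt\rho\,dm\geq1-\calI\,,\qquad
\int_{\ell>1}e^{(q-1)\ell}d\sigma=\int_{\rho>e}\rho^qdm\leq C\calI\,.
$$
Thus the function
$$
M=e^{-\ell/2}(e^{Z/8}-1)+1_{\{\ell>1\}}e^{(q-1)\ell}
$$
satisfies $\int Md\sigma\leq C\calI$. Let $D=\{\ell\leq1+Z/(16q)\}$. Outside $D$ we have $\ell>1$ and $Z\leq16q\ell$. Consequently
\begin{equation}\label{regions}
(Z+Z^{q+1})e^{q\ell_+}\leq CM\ \mbox{ on }D\,,\qquad(Z+Z^{q+1})e^{\ell}\leq CM\ \mbox{ on }D^c\,.
\end{equation}
In particular $\int(Z+Z^q)d\sigma\leq C\calI$. Lemmas \ref{linear} and \ref{moments} now give $\int(|a|^2+|a|^{2q})d\sigma\leq C(\calI+\eta)$.

For $x,z\geq0$ and $\theta\geq2$ we have
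\begin{equation}\label{young}
xz\leq\min(x^2,x^{\theta'})+z^2+z^\theta\,.
\end{equation}
For $\theta=2q$ the minimum is at most $CY(x)$, and this settles the first term of (\ref{taylor}).

For the second term put $t=1-s$, $x=|A(T+sv)|$, $\theta=q+t$ and $z=t^{2-p}e^{s\ell_+}Z$. Multiply (\ref{young}) by $t^{p-1}e^{-s\ell_+}$. Since $p-1+(2-p)q=q-1$, we obtain
\begin{equation}\label{three}
txZ\leq t^{p-1}e^{-\La[\psi_s]}\min(x^2,x^{\theta'})+e^{\ell_+}Z^2+t^{q-1}e^{s(\theta-1)\ell_+}Z^\theta\,.
\end{equation}
As $\theta'\leq p-t/q^2$, we have $\int_0^1t^{p-1}\min(b^2,b^{\theta'})dt\leq CY(b)$ for each $b\geq0$. So, by (\ref{area}), the first term of (\ref{three}) contributes at most $C\int Y(|A|)dm$. By (\ref{regions}), the second term is at most $CM$, and so is the third on $D$. On $D^c$ we use $s(\theta-1)\leq q-1-(q-2)t$ and $\ell^te^{-(q-2)t\ell/2}\leq C$. The third term is then at most
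$$
Ce^{(q-1)\ell}\,\ell^qt^{q-1}e^{-(q-2)t\ell/2}\,,
$$
whose integral in $t$ is at most $CM$. We conclude by letting $\eta\to0$.
\qed

\begin{prop}\label{p12}
If $1<p<2$ and $g\in\calK_0$, then $-\int Fg\,dm\leq C\|A\|_{L^p(m)}\|g\|_{L^q(m)}$.
\end{prop}
\proof
Let $P$ be a Strassen kernel from $g_-m$ to $g_+m$. For $j\in\mathbb Z$, put $\alpha_j=g_-1_{\{2^{j-2}<g_-\leq2^{j-1}\}}$ and define $\beta_j$ by $\beta_jm=(\alpha_jm)P$. Then $\sum\alpha_j=g_-$, $\sum\beta_j=g_+$ and $\int\alpha_jdm=\int\beta_jdm$. By Jensen's inequality, $g_j=\beta_j-\alpha_j$ belongs to $\calK$.

Apply Lemma \ref{level} to $2^{-j}g_j$ and $2^{-j(q-1)}F$, and multiply by $2^{jq}$:
$$
-\int Fg_jdm\leq C\int\left\{\frac{|A|^p}{\bigl(1+\bigl|\log(2^{-j(q-1)}|A|)\bigr|\bigr)^p}+2^{j(q-2)}g_j^2+|g_j|^q\right\}dm\,.
$$
Since $p>1$, the first terms sum over $j$ to at most $C|A|^p$. For the others we use $2^{j(q-2)}g_j^2\leq2^{j(q-1)}|g_j|+|g_j|^q$, together with
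$$
2^{j(q-1)}\int|g_j|\,dm\leq C\int\alpha_j^qdm\,,\qquad\sum_j|g_j|^q\leq|g|^q\,.
$$
Therefore $-\int Fg\,dm\leq C\int(|A|^p+|g|^q)dm$, and the claim follows by homogeneity.
\qed

\section{The inequality in $L^p$ for $p\geq2$}

For these exponents a linear estimate suffices. We derive it from the $L^2$ bound by an obstacle decomposition, an idea which Ouyang, Spector and Stockdale \cite{OSS} used for the Riesz transforms. Let $\vartheta(x)=\min(x^2,|x|)$.

\begin{lemma}\label{weak}
If $f\in\calS$ is smooth and $\calL f\in L^1(\sigma)$, then
\begin{equation}\label{weak1}
\int\min(|\nabla f|^2,1)\,d\sigma\leq4\int\vartheta(\calL f)\,d\sigma\,.
\end{equation}
Consequently $\int|\nabla f|^qd\sigma\leq2p\int|\calL f|^qd\sigma$ for $1<q<2$.
\end{lemma}
\proof
For $k\geq1$ consider the equation
$$
\calL f_k=\tanh\bigl(k(f_k-f)\bigr)\,.
$$
The function $\calL\psi=n-\nabla V(T)\cdot T$ is bounded. For each small $\alpha>0$ choose $c_\alpha$ with $\alpha\psi+c_\alpha\geq|f|+1$. Then $\alpha\psi+c_\alpha$ is a supersolution, and its negative is a subsolution. Solve the equation on increasing balls, with boundary values $f$. The comparison principle and the interior elliptic estimates (cf.\ \cite{GT}) give in the limit a smooth solution with $|f_k|\leq\alpha\psi+c_\alpha$ for all small $\alpha$. Thus $f_k\in\calS$. Since $|\calL f_k|\leq1$, a subsequence of $(f_k)$ converges in $C^1_{\rm loc}$ to some $f_\infty$.

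Put $b_k=\calL f_k$. The function $k^{-1}\log\cosh(k(f_k-f))$ belongs to $\calS$, and its image under $\calL$ is at least $b_k(b_k-\calL f)$. Lemma \ref{linear} gives $\int b_k^2d\sigma\leq\int b_k\calL f\,d\sigma$. As $|b_k|\leq1$, it follows that
$$
\int|\nabla f_k|^2d\sigma\leq\int b_k^2d\sigma\leq\int(2b_k\calL f-b_k^2)d\sigma\leq2\int\vartheta(\calL f)d\sigma\,.
$$
On $\{f_\infty\neq f\}$ we have $b_k^2\to1$ along the subsequence. So the right-hand side bounds both $\sigma\{f_\infty\neq f\}$ and $\int|\nabla f_\infty|^2d\sigma$. Since $\nabla f=\nabla f_\infty$ almost everywhere on $\{f_\infty=f\}$, this proves (\ref{weak1}).

For the last claim, apply (\ref{weak1}) to $sf$ and integrate against $s^{-1-q}ds$ on $(0,\infty)$. The integrals of $\min(s^2x^2,1)$ and of $\vartheta(sx)$ are $2|x|^q/(q(2-q))$ and $|x|^q/((q-1)(2-q))$ respectively.
\qed

\begin{prop}\label{p2}
If $2\leq p<\infty$ and $g\in\calK_0$, then $-\int Fg\,dm\leq4p^2\|A\|_{L^p(m)}\|g\|_{L^q(m)}$.
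\end{prop}
\proof
By continuity we may assume $p>2$. Apply Lemma \ref{base} to $tg$, with $r=2$ and $\eta=t^2$, and let $t\downarrow0$. By (\ref{tangent}), $\ell+\calL u\geq|v|^2/2$. By Lemma \ref{linear},
$$
\int(\ell+\calL u)d\sigma=\int\rho\log\rho\,dm=O(t^2)\,.
$$
Thus $\|v\|_{L^2(\sigma)}=O(t)$ and $\|(\calL u+\ell)/t\|_{L^1(\sigma)}\to0$. Since $\vartheta$ is Lipschitz and even, $\int\vartheta(s\calL u/t)d\sigma\to\int\vartheta(sg)dm$ for each $s>0$.

Apply (\ref{weak1}) to $su/t$. Its left-hand side is $O(\min(s^2,1))$ uniformly in $t$. We may therefore take the upper limit under the integral against $s^{-1-q}ds$, and we find
$$
\limsup_{t\to0}\int|v/t|^qd\sigma\leq2p\int|g|^qdm\,.
$$
By (\ref{Q}), the same holds with $\nabla Q$ in place of $v$.

Next, Lemma \ref{weak} and (\ref{diff}) give $\int|az|^qd\sigma\leq2p\int|\nabla Q\cdot z|^qd\sigma$ for every $z\in\R^n$. Average this over a standard Gaussian $z$. By the concavity of $x^{q/2}$ we have $E|az|^q\geq|a|^qE|z_1|^q$, and hence $\int|a|^qd\sigma\leq2p\int|\nabla Q|^qd\sigma$. Finally,
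\begin{align*}
t\int Fg\,dm&=\int\nabla F(T)\cdot\nabla Q\,d\sigma+O(t^2)=\int\tr(\nabla^2F(T)a)\,d\sigma+O(t^2)\\
&\geq-\|A\|_{L^p(m)}\|a\|_{L^q(\sigma)}+O(t^2)\,.
\end{align*}
Dividing by $t$ gives the claim with the constant $(2p)^{2/q}\leq4p^2$.
\qed

In view of (\ref{dual}), Propositions \ref{p1}, \ref{p12} and \ref{p2} prove Theorem \ref{smooth}.

\section{Convex modifications of Wiener functionals}

The following definition requires no regularity and no integrability of $F$.

\begin{defn}
Let $A$ be a measurable map from $W$ into the non-negative, symmetric Hilbert-Schmidt operators on $H$. A measurable $F:W\to\R\cup\{\infty\}$ is called $H$-convex up to $A$ if, for each $h\in H$, almost surely
\begin{equation}\label{defect}
2F(w)\leq F(w+h)+F(w-h)+\int_{-1}^1(1-|s|)\bigl(A(w+sh)h,h\bigr)_Hds\,.
\end{equation}
\end{defn}

An $H$-convex functional satisfies (\ref{defect}) with $A=0$. By Taylor's formula, any $F$ in the Sobolev space $\mathbb D_{p,2}$ satisfies it with $A=(\nabla^2F)_-$. We first remove the smoothness assumptions in finite dimensions.

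\begin{lemma}\label{rough}
Let $dm=e^{-V}dx$ on $\R^n$, where $\kappa>0$ and $V-\kappa|x|^2/2$ is convex with values in $\R\cup\{\infty\}$. Suppose that $F$ and $A$ satisfy (\ref{defect}) for almost all $(x,h)\in\R^n\times\R^n$, and that $[A]_p\in L^p(m)$. Then $F=G+R$ $m$-almost everywhere, where $G:\R^n\to\R\cup\{\infty\}$ is Borel and convex and $\|R\|_{L^p(m)}\leq C_p\kappa^{-1}\|[A]_p\|_{L^p(m)}$.
\end{lemma}
\proof
By scaling we may take $\kappa=1$. Let $O$ be the interior of $\{V<\infty\}$ and let $D=O\cap\{F<\infty\}$. If $D$ is null, take $G=\infty$ and $R=0$. Otherwise denote by $e(x,h)$ the integral in (\ref{defect}). It is locally integrable on $\{x\pm h\in O\}$, so the midpoint of almost every pair of points of $D$ lies in $D$.

As in Lemma 3.4 of \cite{FU}, consider the open set $U=\{x:1_D\star1_D(2x)>0\}$. By Fubini's theorem almost every point of $U$ is in $D$, so every point of $U$ is a density point of $D$. Conversely, the midpoint of any two density points of $D$ belongs to $U$. Hence $U$ is convex and $U=D$ almost everywhere.

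We claim that $F\in L^1_{\rm loc}(U)$. Take a closed ball $\overline B(x_0,3r)\subset U$. Choose $c$ such that the part of this ball where $|F|>c$ has at most a quarter of the volume of $B(0,r)$. For each $x\in B(x_0,r)$, at least a quarter of the vectors $h\in B(0,r)$ are such that $|F|\leq c$ at $x-h$, $x+h$ and $x+2h$. For almost all such pairs, (\ref{defect}) at $x$ and at $x+h$ gives
$$
|F(x)|\leq3c+e(x,h)+e(x+h,h)\,.
$$
Integration in $h$ and $x$ proves the claim.

The mollifications therefore satisfy $\nabla^2F_\eps\geq-A_\eps$ and $\nabla^2V_\eps\geq I$ on any compact subset of $U$, for small $\eps$. On such a set $F_\eps\to F$ almost everywhere, $A_\eps\to A$ in $L^p$ and $V_\eps\to V$ uniformly. Exhaust $U$ by open convex sets $\Omega_j\Subset U$. Theorem \ref{smooth}, which is unaffected by translations and by the normalization of $m$, gives $\eps_j\to0$ and finite convex functions $G_j$ such that $R_j=(F_{\eps_j}-G_j)1_{\Omega_j}$ satisfies
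$$
\|R_j\|_{L^p(m)}\leq C_p\|[A]_p\|_{L^p(m)}+1/j\,.
$$
Along a subsequence, the forward means of $(R_j)$ converge almost everywhere to some $R$, which has the required norm by Fatou's lemma. The forward means of $(G_j)$ converge almost everywhere on $U$ to the finite limit $F-R$. Being convex, they converge everywhere on $U$ to a convex function $G$. We put $G=\infty$ outside $U$.
\qed

We can now prove the main result:

\begin{thm}\label{main}
Let $1\leq p<\infty$ and $0<\kappa\leq1$. Let $d\nu=\Theta\,d\mu$ be a probability with a $(1-\kappa)$-log-concave density, for instance $\nu=\mu$ and $\kappa=1$. Assume that $F:W\to\R\cup\{\infty\}$ is $H$-convex up to $A$ and that $[A]_p\in L^p(\nu)$. Then there are a Borel convex function $G$ on $W$ and $R\in L^p(\nu)$ such that $F=G+R$ $\nu$-almost surely and
$$
\|R\|_{L^p(\nu)}\leq\frac{C_p}\kappa\,\|[A]_p\|_{L^p(\nu)}\,,
$$
where $C_p$ is the constant of Theorem \ref{smooth}.
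\end{thm}
\proof
We take Borel versions of $F$, $A$ and $\Theta$. The map $(w,z)\mapsto w_n+z_n^\perp$ sends $\mu\times\mu$ to $\mu$. Hence, for any Borel $f$ with values in $[-\infty,\infty]$, we have $f(w_n+z_n^\perp)\to f(w)$ in probability, and in $L^1$ if $f$ is integrable. This is clear for functions of finitely many $\delta e_i$, and follows in general by approximation.

Write $f_n(w)=f(w_n+z_n^\perp)$. By Fubini's theorem we can fix a subsequence and a point $z$ with the following properties. First, $F_n\to F$ and $\Theta_n\to\Theta$ almost surely, and $E\bigl[[A_n]_p^p\Theta_n\bigr]\to E\bigl[[A]_p^p\Theta\bigr]$. Secondly, Lemma \ref{rough} applies on ${\rm span}\{e_1,\dots,e_n\}$ to $F_n$, to the compression of $A_n$ and to the Gaussian measure weighted by $\Theta_n$. Compression does not increase $[A_n]_p$. Thus $F_n=G_n+R_n$ almost surely on $\{\Theta_n>0\}$, where $G_n$ is Borel and convex on $W$ and
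$$
\limsup_nE\bigl[|R_n|^p\Theta_n\bigr]^{1/p}\leq C_p\kappa^{-1}\|[A]_p\|_{L^p(\nu)}\,.
$$

Pass to a further subsequence, indexed by $j\geq2$, for which the set $\{\Theta_j\leq(1-1/j)\Theta\}$ has $\nu$-measure at most $2^{-j}$. Replace $R_j$ by zero on this set. Then $\limsup_j\|R_j\|_{L^p(\nu)}$ obeys the same bound. By the Borel-Cantelli lemma, $\nu$-almost surely $F_j=G_j+R_j$ for all large $j$.

After a last extraction, the forward means of $(R_j)$ converge $\nu$-almost surely to some $R$ with the required norm. Let $G$ be the pointwise upper limit of the forward means of $(G_j)$. It is Borel and convex, and $G=F-R$ $\nu$-almost surely.
\qed

\remark
The function $G$ may equal $-\infty$ on a null set, and this cannot be avoided even for $A=0$. The functional $\sum_jj^{-1}((\delta e_j)^2-1)$ is $H$-convex, even and essentially unbounded from below. Each of its convex modifications therefore equals $-\infty$ at the origin.

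\remark
Let $F=-\sum_{j\leq n}(\delta e_j)^2$, so that $A$ is twice a projection of rank $n$. The functional $g=-F-n$ satisfies $E[gG]\geq0$ for every convex $G\in L^p(\mu)$, $p>1$. Hence any decomposition has $2n\leq\|R\|_p\|g\|_q\leq C\sqrt n\,\|R\|_p$. This rules out the Schatten norms of index greater than $2$ in (\ref{intro2}). For $n=1$, $R$ cannot be bounded, which rules out $p=\infty$.

\section{Extensions and some applications}

Since (\ref{intro1}) is an $L^1$ estimate, it extends to functionals whose second derivative is singular, such as piecewise affine ones. Call $b$ admissible if, for some $n$, it is a $C_b^\infty$ function of $w_n$ with values in the symmetric operators on ${\rm span}\{e_1,\dots,e_n\}$, and $0\leq b\leq I$. For $F\in L^1(\mu)$, the total mass of the negative part of $\nabla^2F$ is
$$
\mathcal V(F)=\sup\bigl\{-E[F\,\delta^2b]:\ b\mbox{ admissible}\bigr\}\,,
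$$
where the supremum is restricted to those $b$ for which $\delta^2b$ is bounded.

\begin{cor}
If $F\in L^1(\mu)$ and $\mathcal V(F)<\infty$, there is a Borel convex $G$ with $E[|F-G|]\leq C_1\mathcal V(F)$.
\end{cor}
\proof
The functionals $F_n=E[P_{1/n}F\,|\,w_n]$ are smooth in $w_n$ and converge to $F$ in $L^1(\mu)$. If $b$ is admissible and compactly supported in $w_n$, then
$$
-E[\tr(b\,\nabla^2F_n)]=-E[F\,P_{1/n}\delta^2b]=-E\bigl[F\,\delta^2(e^{-2/n}P_{1/n}b)\bigr]\leq\mathcal V(F)\,.
$$
Hence $E[\tr(\nabla^2F_n)_-]\leq\mathcal V(F)$. Apply Lemma \ref{rough} to $F_n$ and take forward means as above.
\qed

The second application concerns the equation $\delta^2b=g$. Its non-negative, measure-valued solutions are known to describe the convex order (cf.\ \cite{BB}). Our theorem gives solutions which are as integrable as $g$.

\begin{cor}
Let $1<q\leq\infty$, and let $g\in L^q(\mu)$ satisfy $E[gG]\geq0$ for every $H$-convex $G\in L^p(\mu)$. Then there is a weakly measurable field $b$ of non-negative operators on $H$ such that $E[gF]=E[\tr(b\,\nabla^2F)]$ for every cylindrical $F$ of class $C_b^\infty$, and
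\begin{gather*}
E[|b|^q]^{1/q}\leq C_p\|g\|_q\quad\mbox{if }q<\infty\,,\\
0\leq b\leq C_1\|g\|_\infty I_H\quad\mbox{if }q=\infty\,.
\end{gather*}
\end{cor}
\proof
Theorem \ref{main}, applied to $-F$, gives $E[gF]\leq N(\nabla^2F)$, where $N(M)=C_p\|g\|_q\|[M_+]_p\|_p$. The functional $N$ is sublinear on the $L^p$ space of symmetric Hilbert-Schmidt operators (trace class operators if $p=1$). So $\nabla^2F\mapsto E[gF]$ is well defined and has a linear extension dominated by $N$. This extension is represented by a field $b$ with the stated bound. Finally $b\geq0$, because $N(M)=0$ whenever $M\leq0$.
\qed

\end{document}
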